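\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Bcap}{\operatorname{Bcap}}
\newcommand{\BScap}{\operatorname{BScap}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\title[A sharp comparison of two capacities]{A sharp comparison between the branching capacity and the Brownian snake capacity}
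\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai, Delmas and Hu showed that the rescaled branching capacity on $\Z^d$, $d\ge5$, converges vaguely to the Brownian snake capacity. We compare the two capacities uniformly over all compact sets. After normalisation, each capacity of a set is at most the other capacity of its $L$-neighbourhood, for a fixed $L$ and with no multiplicative error, if and only if the jumps have a finite fifth moment and the offspring law has a finite moment of order $5/2$. This gives the optimal rate of convergence $1/n$ for Lipschitz domains. With only four and two moments respectively, the comparison holds up to a factor $1+\eps$ and yields a scaling limit for every compact set.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge5$. Consider a branching random walk on $\Z^d$ in which the numbers of children are independent with law $\mu$, and the displacements from parent to child are independent with law $\theta$. Under $\PP_x$ the process starts from one particle at $x$, and $\mathscr R_c$ is the set of visited sites. We write $\xi$ and $X$ for random variables with laws $\mu$ and $\theta$. Our standing assumptions are
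\begin{align}
&\text{$\E[\xi]=1$ and $\sigma^2:=\operatorname{Var}(\xi)\in(0,\infty)$,}\label{hyp1}\\
&\text{$\theta$ is symmetric and irreducible, and $\E[|X|^4]<\infty$.}\label{hyp2}
\end{align}
Let $(S_n)$ be the $\theta$-random walk, $P$ its transition operator, $g$ its Green function and $M_\theta$ the covariance matrix of $\theta$. Put
\[
|x|_\theta:=|M_\theta^{-1/2}x|,\qquad c_g:=\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det M_\theta}}.
\]

For a bounded set $A\subset\R^d$, let $p_A(x):=\PP_x(\mathscr R_c\cap A\ne\emptyset)$. The branching capacity of $A$ is the total charge of this function:
\begin{equation}\label{defB}
\Bcap(A):=\sum_{x\in\Z^d}(p_A-Pp_A)(x).
\end{equation}
Zhu \cite{Zhu} introduced it as $\lim_{x\to\infty}p_A(x)/g(x)$, under the condition $\PP(|X|>r)=O(r^{-d})$. That condition is stronger than the moment in \eqref{hyp2}, and under it the two definitions agree (Remark \ref{rem:def}).

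Let $\mathcal N_x$ be the excursion measure of the Brownian snake and $\mathfrak R$ its range, normalised so that the lifetime exceeds $t$ with mass $1/(2t)$. For a compact set $K$, the function $u_K(x):=\mathcal N_x(\mathfrak R\cap K\ne\emptyset)$ is the maximal nonnegative solution of $\Delta u=4u^2$ in $K^c$; see \cite{LG}. Bai, Delmas and Hu \cite[Theorem 1.2 and Proposition 1.3]{BDH} proved that
\[
\BScap(K):=\lim_{x\to\infty}|x|^{d-2}u_K(x)
\]
exists and defines a strongly subadditive Choquet capacity. It is translation invariant, homogeneous of degree $d-4$, and positive on balls. We set
\[
\BScap_\theta(K):=\frac{4}{\sigma^2c_g}\,\BScap(M_\theta^{-1/2}K).
\]
The main result of \cite{BDH}, Theorem 1.4 there, is the vague convergence of $n^{4-d}\Bcap(n\,\cdot)$ to $\BScap_\theta$ under Zhu's tail condition (see Remark \ref{rem:const} for the constant). That is, the limit superior is at most $\BScap_\theta$ on compact sets, and the limit inferior is at least $\BScap_\theta$ on open sets. No rate is given, and the limit is identified only for sets with the same capacity as their interior.

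Our main result replaces this statement by inequalities that hold for all sets at once. Write $K^L:=\{x:d(x,K)\le L\}$.

\begin{theorem}\label{thm:main}
Let $d\ge5$ and assume \eqref{hyp1} and \eqref{hyp2}.
\begin{enumerate}[(i)]
\item There exists $L_0<\infty$ such that, for every compact set $K\subset\R^d$,
\[\BScap_\theta(K)\le\Bcap(K^{L_0}).\]
\item For every $\eps>0$ there exists $L<\infty$ such that, for every compact set $K\subset\R^d$,
\[\Bcap(K)\le(1+\eps)\BScap_\theta(K^L).\]
\item Statement (ii) holds with $\eps=0$ if and only if
\begin{equation}\label{hyp3}
\E[|X|^5]<\infty\quad\text{and}\quad\E[\xi^{5/2}]<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

Parts (i) and (ii) imply the vague convergence. They also give a limit for irregular sets, where some thickening is needed because $nK$ may miss the lattice.

\begin{corollary}\label{cor}
Assume \eqref{hyp1} and \eqref{hyp2}. If $L_0\le L_n=o(n)$, then for every compact set $K$,
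\[
\lim_{n\to\infty}n^{4-d}\Bcap\big((nK)^{L_n}\big)=\BScap_\theta(K).
\]
\end{corollary}

Next we give the rate of convergence. Call $K$ \emph{regular} if it is a finite union of compact sets, each star-shaped with respect to every point of some ball. Convex bodies are regular, and so are closures of bounded Lipschitz domains \cite[Section 1.1.9]{Maz}.

\begin{theorem}\label{thm:rate}
Assume \eqref{hyp1} and \eqref{hyp2}.
\begin{enumerate}[(i)]
\item If \eqref{hyp3} holds, then for every regular $K$,
\[\Bcap(nK)=\BScap_\theta(K)\,n^{d-4}+O(n^{d-5}).\]
\item If \eqref{hyp3} fails, then for $K=\{x:|x|_\theta\le1\}$,
\[n^{5-d}\big(\Bcap(nK)-\BScap_\theta(K)\,n^{d-4}\big)\longrightarrow+\infty.\]
\end{enumerate}
\end{theorem}

The error in (i) cannot be replaced by $o(n^{d-5})$: for $K=[0,\frac12]^d$, the sets $2nK$ and $(2n+1)K$ contain the same lattice points. Remark \ref{rem:inter} gives a rate under intermediate moments. We do not treat asymmetric jumps or jumps with an infinite fourth moment.

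\begin{remark}\label{rem:const}
The constant in \cite[Theorem 1.4]{BDH} is $2/(\sigma^2c_g)$. It is computed there from the density $(2\pi t^3)^{-1/2}$ for the duration of the excursion, which corresponds to the measure $2\mathcal N_x$. In the normalisation leading to $\Delta u=4u^2$, that density is halved and the constant is the one above.
\end{remark}

Earlier comparisons valid for all sets lose a multiplicative constant. Asselah, Schapira and Sousi \cite{ASS} compared $\Bcap$ with a discrete Riesz capacity of index $d-4$, and \cite{BDH} contains the continuous analogue. In \cite{BDH2}, the limit in Corollary \ref{cor} is obtained for a general compact set with $L_n=\eps n$, letting $n\to\infty$ and then $\eps\to0$. The thickening is removed there for the range of a random walk in $\Z^5$. Aurillard \cite{Aur} recently found the order of the branching capacity of balls for stable offspring laws.

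The proof in \cite{BDH} uses the invariance principle for conditioned trees. Ours is analytic. We replace sets by soft obstacles, and use the dual solution of each model as a test function for the other. Duality with the functional $\int(\Delta\eta)^2/\eta$ goes back to Baras and Pierre \cite{BP}, and we claim no novelty for the duality formulas of Section \ref{sec:soft}. The lattice dual function is a variant of the survival probability of Zhu's killed walk \cite{Zhu}. The main work is to bound the error by the part of the dual energy that the soft obstacle itself carries. For this we use Bochner's identity for $\log\eta$, as in Cheng and Yau \cite{CY}. We also gain half a derivative through translations, in the spirit of Savar\'e \cite{Sav}. This half derivative accounts for the exponents $5$ and $5/2$.

Section \ref{sec:soft} introduces the soft obstacles. In Section \ref{sec:comp} we prove the results above, admitting two regularity estimates. These are established in Section \ref{sec:reg}.

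\medskip
Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, $\mu$ and $\theta$. Balls $B(x,r)$ are closed, and $B_r:=B(0,r)$. Standard elliptic theory (maximum principle, Harnack inequality, interior estimates) is used as in \cite{GT}.

\section{The capacities of soft obstacles}\label{sec:soft}

From now on we apply the map $M_\theta^{-1/2}$, which changes the radii of neighbourhoods by bounded factors only. The walk then has identity covariance and lives on a lattice $\LL$ with basis $e_1,\dots,e_d$. We normalise Lebesgue measure so that the cell $Q:=\{\sum t_ie_i:0\le t_i\le1\}$ has volume one. The Green kernel of $-\Delta$ becomes $\Gamma_0(x):=\frac12c_g|x|^{2-d}$. We put
\[
\cB:=2\sigma^2\Bcap,\qquad\cC:=8c_g^{-1}\BScap,\qquad\cL:=P-\mathrm{Id}.
\]
Thus Theorem \ref{thm:main} compares $\cB$ with $\cC$. The function $4u_K$ solves $\Delta u=u^2$ off $K$, and $4u_K/\Gamma_0\to\cC(K)$ at infinity.

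\subsection{The continuous model}

We use the Keller--Osserman bound in the following form. If $Z$ is continuous on $B(x,R)$ and $\Delta Z\ge Z^2$ where $Z>0$, then
\begin{equation}\label{KO}
Z(x)\le6dR^{-2}.
\end{equation}
It follows by comparison with the supersolution $6dR^2(R^2-|\cdot-x|^2)^{-2}$.

A \emph{potential} is a nonnegative Lipschitz function $V$ with compact support. Let $u=u[V]\ge0$ and the \emph{dual function} $\eta\in(0,1]$ be the solutions of
\begin{equation}\label{pde}
\Delta u=u^2-V,\quad u(\infty)=0;\qquad\Delta\eta=2u\eta,\quad\eta(\infty)=1.
\end{equation}
The first exists because $0$ is a subsolution and $\Gamma_0*V$ is a supersolution. The second is $\eta(x)=\E_x\exp(-\int_0^\infty u(\beta_t)dt)$, with $\beta$ a Brownian motion. We have $u\in C^2$, $\eta\in C^4$ and $u^2\le\sup V$. Moreover $u=\Gamma_0*(V-u^2)$ and $1-\eta=\Gamma_0*(2u\eta)$. Interior estimates then give, at infinity and with constants depending on $V$,
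\begin{equation}\label{decay}
D^ju=O(|x|^{2-d-j}),\qquad D^j(1-\eta)=O(|x|^{4-d-j}).
\end{equation}
Define
\[
\cC(V):=\int(V-u^2)=\lim_{x\to\infty}u(x)/\Gamma_0(x).
\]
By comparison, $u[V]$ and $\cC(V)$ increase with $V$. For a nonempty compact set $K$ and $\lambda>0$, let
\[
V_{K,\lambda}:=\lambda^{-4}\big(1-d(\cdot,K)/\lambda\big)_+.
\]
Scaling and the positivity of $u[V_{\{0\},1}]$ give $c_0>0$ such that
\begin{equation}\label{ulow}
u[V]\ge c_0\lambda^{-2}\text{ on }K\quad\text{whenever }V\ge V_{K,\lambda}.
\end{equation}

Call a function $\tilde\eta\in C^3(\R^d)$ \emph{admissible} if $0<\tilde\eta\le1$, $\tilde\eta(\infty)=1$ and $\Delta\tilde\eta\in L^2\cap L^\infty$.

\begin{lemma}\label{lem:cont}
Let $V,V_1,\dots,V_m$ be potentials and let $K$ be compact.
\begin{enumerate}[(i)]
\item If $V$ vanishes off $K$, then $\cC(V)\le\cC(K)$.
\item There is $\Lambda=\Lambda(d)$ such that $\cC(V)\ge\cC(K)$ whenever $V\ge\lambda^{-4}$ on $K^{\Lambda\lambda}$ for some $\lambda>0$.
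\item $\cC(V+\sum_iV_i)-\cC(V)\le\sum_i(\cC(V+V_i)-\cC(V))$.
\item $\cC(V)=\int\eta(V+u^2)$. If $\tilde\eta$ is admissible and $q:=\Delta\tilde\eta/(2\tilde\eta)$, then $\cC(V)\le\int\tilde\eta(V+q_+^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from the maximality of $u_K$.

For (ii), on the boundary of $K^{(\Lambda-1)\lambda}$ we have $u[V]\ge c_0\lambda^{-2}$ by \eqref{ulow}, and $4u_K\le6d(\Lambda-1)^{-2}\lambda^{-2}$ by \eqref{KO}. For $\Lambda$ large, the maximum principle gives $u[V]\ge4u_K$ outside this set.

For (iii), the function $u[V]+\sum_i(u[V+V_i]-u[V])$ is a supersolution for the potential $V+\sum_iV_i$.

For (iv), Liouville's theorem gives $1-\tilde\eta=\Gamma_0*\Delta\tilde\eta$. Since $\Gamma_0*|V-u^2|\in L^2$, Fubini's theorem yields $\int(1-\tilde\eta)(V-u^2)=\int u\Delta\tilde\eta$. Hence $\cC(V)=\int\tilde\eta(V+2uq-u^2)$. Finally $2uq-u^2\le q_+^2$, with equality when $\tilde\eta=\eta$.
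\end{proof}

\subsection{The discrete model}

For $t\in[0,1]$, put
\[
\psi(t):=\E[(1-t)^\xi]-1+t,\qquad\Phi(t):=t-\psi(t),\qquad\omega(t):=\tfrac12\sigma^2t^2-\psi(t).
\]
Then $\psi(0)=\psi'(0)=0$, and $\psi''$ is continuous, nonnegative and nonincreasing, with $\psi''(0)=\sigma^2$. In particular $\psi(t)\ge\psi(1)t^2=\mu(0)t^2$. Also $\omega=\E[\omega_\xi]$, where
\begin{equation}\label{omega}
\omega_k(t):=\tbinom k2t^2-(1-t)^k+1-kt
\end{equation}
is nondecreasing and satisfies $0\le\omega_k(t)\le k^2t^2\min(kt,1)$.

Let $\kappa:\LL\to[0,1]$ have finite support. Mark each particle independently, with probability $\kappa(x)$ if it sits at $x$. Let $p(x)$ be the $\PP_x$-probability that some particle is marked, and let $a:=Pp$. Then
\begin{equation}\label{eqp}
p=\kappa+(1-\kappa)\Phi(a).
\end{equation}
Let $G$ denote convolution with $g$. Since $\PP_0(S_n=0)\lesssim n^{-d/2}$ and $d\ge5$, we have $g\in\ell^2$. By transience, $F=-G\cL F$ whenever $F(\infty)=0$ and $\cL F\in\ell^2$.

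The first moment bound $p\le G\kappa$ shows that $p\in\ell^2$. Therefore
\[
\rho:=p-a=\kappa(1-\Phi(a))-\psi(a)\in\ell^1,\qquad p=G\rho.
\]
We set $\cB(\kappa):=2\sigma^2\sum\rho$, so that $\cB(\ind_{A\cap\LL})=\cB(A)$.

The map $\cB$ is nondecreasing. Indeed, if $\kappa\le\kappa'$ then $G(\rho'-\rho)\ge0$. Sum this inequality against the equilibrium measure $\nu_n$ of $B_n\cap\LL$ for the walk, and use $G\nu_n\uparrow1$.

\begin{remark}\label{rem:def}
Under Zhu's tail condition one has $g(x)\sim c_g|x|_\theta^{2-d}$ in the original coordinates; see \cite[(1.3)]{BDH}. Then $|\rho(y)|$ is at most a multiple of $|y|^{4-2d}$ for large $y$. Splitting the sum $G\rho(x)$ at $|y|=|x|/2$ gives $p(x)/g(x)\to\sum\rho$. So \eqref{defB} is Zhu's capacity.
\end{remark}

Let $\eta:\LL\to(0,1]$ satisfy $\eta(\infty)=1$ and $\cL\eta\in\ell^2$. Then $1-\eta=G\cL\eta$. As $G|\rho|\in\ell^2$, we get $\sum\rho(1-\eta)=\sum p\,\cL\eta$, that is,
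\begin{equation}\label{dual}
\cB(\kappa)=2\sigma^2\sum(p\,P\eta-a\eta).
\end{equation}

Suppose now that $\kappa\le\eps$, with $\eps$ small. By \eqref{eqp}, $\psi(\sup p)\le\eps$, so $p$ and $a$ are $O(\sqrt\eps)$. We take $\eps$ so small that $\psi''\ge\sigma^2/2$ on $[0,\sup a]$. Define $U\ge0$ by
\[
(1+U)^{-1}=(1-\kappa)\Phi'(a).
\]
Then $U\in\ell^2$ and
\begin{equation}\label{Ua}
U=\psi'(a)+O(\kappa+a^2),\qquad p=a-\psi(a)+O(\kappa),\qquad a\lesssim U\lesssim\sqrt\eps.
\end{equation}
We may assume $U\le1$. The \emph{dual function} of $\kappa$ is
\[
\eta(x):=\E_x\Big[\prod_{n\ge0}(1+U(S_n))^{-1}\Big].
\]
It satisfies $\cL\eta=U\eta$ and $0\le1-\eta\le GU$, so $\eta(\infty)=1$. Since $P\eta\le2\eta$, irreducibility gives $\eta>0$ and
\begin{equation}\label{harn}
\eta(x\pm e_i)\asymp\eta(x).
\end{equation}

The concave function $t\mapsto(1-\kappa)\Phi(t)P\eta-t\eta$ is maximal at $t=a$. For $\kappa'\ge\kappa$, we have $p'\le\kappa'+(1-\kappa)\Phi(a')$ by \eqref{eqp}. Applying \eqref{dual} to $\kappa'$ and to $\kappa$ with this same $\eta$, we obtain
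\begin{equation}\label{concave}
\cB(\kappa')\le\cB(\kappa)+2\sigma^2\sum(\kappa'-\kappa)P\eta.
\end{equation}

\subsection{Comparison of the generators}

The operators $P$ and $\cL$ also act on functions on $\R^d$. For a positive $C^3$ function $\eta$, let
\[
\cD(\eta):=\sum_{j=1}^3\int\eta\,\Big|\frac{D^j\eta}{\eta}\Big|^{6/j},\qquad\phi:=\sqrt\eta.
\]
By the chain rule and Young's inequality, $\cD(\eta)$ changes by a bounded factor if the three ratios $D^j\eta/\eta$ are replaced by $D^j\phi/\phi$, or by $D^j\log\eta$. Writing $\partial_y=y\cdot\nabla$, define
\begin{align}
r_y&:=\phi(\cdot+y)-\phi-\partial_y\phi,\notag\\
\tilde r_y&:=r_y-\tfrac12\partial_y^2\phi=\int_0^1(1-s)\big[\partial_y^2\phi(\cdot+sy)-\partial_y^2\phi\big]ds=\int_0^1\frac{(1-s)^2}2\,\partial_y^3\phi(\cdot+sy)\,ds.\label{taylor}
\end{align}

\begin{lemma}\label{lem:gen}
Let $\eta$ be admissible, with $|\nabla\eta|\lesssim\eta$ and $\cD(\eta)<\infty$, and let $q:=\Delta\eta/(2\eta)$. Then
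\[
\cL\eta=q\eta+T+N,\qquad\text{where}\quad N:=\E[r_X^2]\ge0\quad\text{and}\quad\Big|\int q_+T\Big|+\int\frac{T^2}\eta\lesssim\cD(\eta).
\]
\end{lemma}

\begin{proof}
Expand $\eta(\cdot+X)=(\phi+\partial_X\phi+r_X)^2$ and take expectations. The odd moments of $X$ vanish, so the identity holds with
\[
T=2\phi\,T_0+2\nabla\phi\cdot T_1,\qquad T_0:=\E[\tilde r_X],\qquad T_1:=\E[X\tilde r_X].
\]
By \eqref{taylor} and \eqref{hyp2}, $\|T_0\|_{L^2}+\|T_1\|_{L^2}\lesssim\|D^3\phi\|_{L^2}\lesssim\cD(\eta)^{1/2}$. This bounds $\int T^2/\eta$.

Put $H:=q_+\phi\in L^2$. Young's inequality gives $\|\nabla H\|_{L^2}^2+\|q\nabla\phi\|_{L^2}^2\lesssim\cD(\eta)$, which bounds $\int q_+\nabla\phi\cdot T_1$. Since $\E[\partial_X^3\phi(x)]=0$ for every $x$,
\[
\int HT_0=\E\int_0^1\frac{(1-s)^2}2\int\big[H(x-sX)-H(x)\big]\partial_X^3\phi(x)\,dx\,ds.
\]
The absolute value of this is at most $C\,\E[|X|^4]\,\|\nabla H\|_{L^2}\|D^3\phi\|_{L^2}\lesssim\cD(\eta)$.
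\end{proof}

\section{Comparison of the capacities: Proof of Theorems \ref{thm:main} and \ref{thm:rate}}\label{sec:comp}

We first state the two estimates that will be proved in Section \ref{sec:reg}.

\begin{proposition}\label{prop:cont}
Let $V=V_{K,\lambda}$, let $u,\eta$ solve \eqref{pde}, and put $\phi=\sqrt\eta$, $I:=\int V\eta$ and $J:=\int\eta u^2$. The following hold uniformly in $K$ and $\lambda$.
\begin{enumerate}[(i)]
\item $u\le\lambda^{-2}$, $|\nabla\eta|\lesssim\eta/\lambda$ and $\cD(\eta)\lesssim I/\lambda^2$.
\item For $h>0$ and $|y|\le h$,
\[
\int\eta u^2\min(h^2u,1)+\|D^2\phi(\cdot+y)-D^2\phi\|_{L^2}^2\lesssim\min(hI/\lambda,\,J).
\]
\item If $A$ is compact, $j$ is a positive integer and $A^{j\lambda}\subset K$, then $\int_A\eta\le e^{-cj}\lambda^4I$.
\end{enumerate}
\end{proposition}

Let $\mathsf k$ be the fivefold convolution power of $\ind_Q$, and fix $r_0$ such that $\mathsf k$ is supported in $B_{r_0}$. This is a nonnegative $C^3$ spline with $\int\mathsf k=1$ and $\sum_{z\in\LL}\mathsf k(x-z)=1$. For a function $\eta$ on $\LL$, set
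\[
\tilde\eta(x):=\sum_{z\in\LL}\eta(z)\mathsf k(x-z).
\]

\begin{proposition}\label{prop:disc}
Let $\kappa\le\eps$ with $\eps$ small enough, and let $\eta$ be the dual function of $\kappa$. Then $\tilde\eta$ is admissible, $|\nabla\tilde\eta|\lesssim\tilde\eta$, and
\[
\sum\eta U^3+\cD(\tilde\eta)\lesssim\sqrt\eps\sum\kappa\eta.
\]
\end{proposition}

\subsection{The lower bound}

The next lemma keeps a positive remainder, which we need in Section \ref{sec:nec}.

\begin{lemma}\label{lem:low}
There exists $\eps_0\in(0,1)$ with the following property. Let $\kappa\le\eps_0$ have dual function $\eta$, and let $V$ be a potential such that
\begin{equation}\label{dom}
V(x)\le\tfrac12\sigma^2\kappa(z)\quad\text{whenever }z\in\LL\text{ and }|x-z|\le r_0.
\end{equation}
Then
\[
\cB(\kappa)\ge\cC(V)+\sigma^2\sum\eta\,\big(\kappa+\omega(a)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eqp}, \eqref{dual} and the definition of $U$,
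\begin{align*}
\cB(\kappa)&=2\sigma^2\sum P\eta\,\big[\kappa+(1-\kappa)(a\psi'(a)-\psi(a))\big]\\
&\ge2\sigma^2\sum\eta\,\big[\kappa+a\psi'(a)-\psi(a)\big],
\end{align*}
where we used $(1-\kappa)P\eta=\eta/\Phi'(a)\ge\eta$. Next,
\[
2\sigma^2(a\psi'(a)-\psi(a))-\psi'(a)^2=2\int_0^a\psi''(t)\,\omega'(t)\,dt\ge\sigma^2\omega(a).
\]
Also $U^2\le\psi'(a)^2+C(\sqrt{\eps_0}\,\kappa+U^3)$ by \eqref{Ua}. With Proposition \ref{prop:disc}, this gives
\begin{equation}\label{low1}
\cB(\kappa)\ge\sum\eta\big[U^2+(2\sigma^2-C\sqrt{\eps_0})\kappa+\sigma^2\omega(a)\big].
\end{equation}

Put $\tilde U:=\cL\tilde\eta/\tilde\eta$ and $q:=\Delta\tilde\eta/(2\tilde\eta)$. Since $\cL\tilde\eta=\sum_zU(z)\eta(z)\mathsf k(\cdot-z)$, the Cauchy--Schwarz inequality gives $\int\tilde\eta\tilde U^2\le\sum\eta U^2$. By the convexity of $t\mapsto t_+^2$ and Lemma \ref{lem:gen} applied to $\tilde\eta$,
\[
\tilde\eta\tilde U^2\ge\tilde\eta q_+^2+2q_+(T+N)\ge\tilde\eta q_+^2+2q_+T.
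\]
Condition \eqref{dom} gives $\int V\tilde\eta\le\frac12\sigma^2\sum\kappa\eta$. We conclude from Lemma \ref{lem:cont}(iv), Lemma \ref{lem:gen} and Proposition \ref{prop:disc} that
\[
\cC(V)\le\int\tilde\eta(V+q_+^2)\le\sum\eta\big[U^2+(\tfrac12\sigma^2+C\sqrt{\eps_0})\kappa\big].
\]
Compare with \eqref{low1} and take $\eps_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Define $\lambda_0$ by $\lambda_0^{-4}=\sigma^2\eps_0/4$, and let $L_0:=(\Lambda+1)\lambda_0+r_0$. The pair
\begin{equation}\label{pair}
\kappa=\tfrac12\eps_0\ind_{K^{L_0}\cap\LL},\qquad V=V_{K^{\Lambda\lambda_0},\lambda_0}
\end{equation}
satisfies \eqref{dom}. By Lemmas \ref{lem:low} and \ref{lem:cont}(ii), $\cB(K^{L_0})\ge\cB(\kappa)\ge\cC(V)\ge\cC(K)$.
\end{proof}

\subsection{The upper bound}

For $R\in[1,\infty]$, let
\begin{align*}
\mathsf m(R)&:=2+\E[|X|^5;|X|\le R]+\E[\xi^{5/2};\xi\le R^2],\\
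\mathsf t(R)&:=\E[|X|^4;|X|>R]+\E[\xi^2;\xi>R^2].
\end{align*}
We have $\mathsf t(R)\to0$ as $R\to\infty$. So the next proposition gives Theorem \ref{thm:main}(ii). With $R=\infty$, it gives the sufficiency of \eqref{hyp3} in Theorem \ref{thm:main}(iii).

\begin{proposition}\label{prop:up}
If $\mathsf m(R)<\infty$ and $L:=C\mathsf m(R)\log\mathsf m(R)$, then for every compact set $K$,
\[
\cB(K)\le(1+C\mathsf t(R))\,\cC(K^L).
\]
\end{proposition}

\begin{proof}
We may assume that $K$ is a nonempty finite subset of $\LL$. Let $A:=K+Q$ and $\lambda\ge2$. Choose an integer $j\asymp\log\lambda$ so that $e^{-cj}\lambda^4\le1/\lambda$, with $c$ as in Proposition \ref{prop:cont}(iii). We use that proposition and its notation for $V:=V_{A^{j\lambda},\lambda}$. In particular
\begin{equation}\label{small}
u\le1,\qquad\cD(\eta)+\int_A\eta\lesssim I/\lambda.
\end{equation}

By \eqref{decay}, $D^2\eta\in L^2$, so $\cL\eta\in L^2$. Hence, for almost every $y\in Q$, we may apply \eqref{dual} with $\kappa=\ind_K$ and the test function $\eta(\cdot+y)$. On $K$ the summand is at most $P\eta$, and off $K$ it equals $a\cL\eta-\psi(a)P\eta$. Integrating over $y$, we get
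\begin{equation}\label{up1}
\cB(K)\le2\sigma^2\int_AP\eta+\int H,\qquad H:=2\sigma^2\sup_{0\le t\le1}\big(t\cL\eta-\psi(t)P\eta\big).
\end{equation}
With $T$ and $N$ from Lemma \ref{lem:gen}, in which now $q=u$, put
\[
Y:=\cL\eta-u\eta=T+N,\qquad\Psi:=\min(Y^2/\eta,|Y|),\qquad\Omega(t):=t^2\,\E[\xi^2\min(\xi t,1)].
\]
We claim that, pointwise,
\begin{equation}\label{up2}
P\eta\lesssim\eta+\Psi,\qquad H\le\eta u^2+2uY+C\big(\Psi+\eta\,\Omega(u)\big).
\end{equation}
The first bound is immediate. For the second we distinguish three cases.

If $|Y|>\eta$, then $\Psi=|Y|$, $H\le4\sigma^2\Psi$ and $|uY|\le\Psi$, which suffices.

If $|Y|\le\eta$, then $\eta u^2+2uY+\Psi=(\cL\eta)^2/\eta\ge0$. This settles the case $\cL\eta\le0$, where $H=0$.

Finally, suppose $|Y|\le\eta$ and $s:=\cL\eta/P\eta>0$. Then $\eta\le P\eta\le3\eta$. Since $\psi(t)\ge\mu(0)t^2$, the supremum in $H$ may be restricted to $t\le s/\mu(0)$. As $\omega\le\Omega$, we get
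\[
H\le P\eta\,\big(s^2+C\Omega(s)\big)\le(\cL\eta)^2/\eta+C\eta\,\Omega(s).
\]
Moreover $s\le u+|Y|/\eta$, so $\Omega(s)\lesssim\Omega(u)+Y^2/\eta^2$. This proves \eqref{up2}.

We now integrate. We have $N\lesssim|D^2\phi|^2+\E[\tilde r_X^2]$, and
\[
u|D^2\phi|^2\le\eta u^3+\frac{|D^2\phi|^3}{\phi},\qquad\min\Big(\frac{|D^2\phi|^4}{\eta},|D^2\phi|^2\Big)\le\frac{|D^2\phi|^3}{\phi}.
\]
Both right-hand sides have integral $\lesssim\cD(\eta)$, because $u=\Delta\eta/(2\eta)$. Together with Lemma \ref{lem:gen}, this gives
\[
\Big|\int uY\Big|+\int\Psi\lesssim\cD(\eta)+\E\|\tilde r_X\|_{L^2}^2.
\]
By \eqref{taylor} and Proposition \ref{prop:cont}(ii), used with $h=|X|$ and with $h=\sqrt\xi$,
\begin{align*}
\E\|\tilde r_X\|_{L^2}^2+\int\eta\,\Omega(u)&\lesssim\E\big[|X|^4\min(|X|I/\lambda,J)\big]+\E\big[\xi^2\min(\sqrt\xi\,I/\lambda,J)\big]\\
&\le\mathsf m(R)I/\lambda+\mathsf t(R)J.
\end{align*}
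Combining these bounds with \eqref{small}, \eqref{up1} and \eqref{up2}, we find $C_1\ge1$, independent of $\lambda$, such that
\[
\cB(K)\le(1+C_1\mathsf t(R))J+C_1\mathsf m(R)I/\lambda.
\]
Choose $\lambda=C_1\mathsf m(R)$. It remains to note that $I+J=\cC(V)\le\cC(A^{(j+1)\lambda})$, by Lemma \ref{lem:cont}(iv) and (i).
\end{proof}

\subsection{Scaling limits}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm:main}(i)--(ii) and scaling give
\[
\cC(K)\le n^{4-d}\cB((nK)^{L_n})\le(1+\eps)\,\cC(K^{(L_n+L)/n}).
\]
We conclude by the continuity of $\cC$ along decreasing sequences of compact sets.
\end{proof}

The vague convergence follows. Indeed $nK\subset(nK)^{L_0}$, and if $K$ lies in an open set $O$, then $(nK)^{L_0}\subset nO$ for large $n$.

\begin{proof}[Proof of Theorem \ref{thm:rate}(i)]
Write $K=\bigcup_iK_i$, with $K_i$ star-shaped with respect to $B(x_i,r)$. Let $K_i(t):=x_i+t(K_i-x_i)$ and $K(t):=\bigcup_iK_i(t)$. For $0<s<1$ we have $K(1-s)^{sr}\subset K$ and $K^{sr}\subset K(1+s)$.

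Take $L\ge L_0$ for which Theorem \ref{thm:main}(ii) holds with $\eps=0$, and let $s=L/(rn)$. Then both $\cC(K)$ and $n^{4-d}\cB(nK)$ lie between $\cC(K(1-s))$ and $\cC(K(1+s))$. By strong subadditivity, the length of this interval is at most
\[
\sum_i\big[\cC(K_i(1+s))-\cC(K_i(1-s))\big]=\big[(1+s)^{d-4}-(1-s)^{d-4}\big]\sum_i\cC(K_i).
\]
This is at most a constant, depending on $K$, times $1/n$.
\end{proof}

\begin{remark}\label{rem:inter}
Suppose that $\E[|X|^{4+\delta}]+\E[\xi^{2+\delta/2}]<\infty$ for some $\delta\in(0,1)$. The same proof, using Proposition \ref{prop:up} with $R=n$, gives the error $O(n^{d-4-\delta}\log n)$ for regular sets. We do not claim that the logarithm is needed.
\end{remark}

\subsection{Necessity of the moment conditions}\label{sec:nec}

We prove Theorem \ref{thm:rate}(ii). This also completes the proof of Theorem \ref{thm:main}(iii), since a bound $\cB(B_n)\le\cC(B_{n+L})$ for all $n$ contradicts its conclusion.

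Let $F(t):=\cC(B_t)=F(1)t^{d-4}$. Suppose that
\[
\cB(B_n)\le F(n)+C_0n^{d-5}
\]
along a sequence $n\to\infty$. We must deduce \eqref{hyp3}. Below, $n$ belongs to this sequence and constants may depend on $C_0$.

Take the pair \eqref{pair} with $K=B_{n-L_0}$, and let $\eta$ be the dual function of $\kappa=\frac12\eps_0\ind_{B_n\cap\LL}$. The potential $V$ is radial, and $F(n-L_0)\le\cC(V)\le F(n)$. By Lemma \ref{lem:low},
\begin{equation}\label{nec1}
\sigma^2\sum\eta\,(\kappa+\omega(a))\le\cB(\kappa)-\cC(V)\lesssim n^{d-5}.
\end{equation}
For a unit vector $e$ and $\ell>0$, let
\[
\Sigma(\ell,e):=\{x\in B_{n+(\Lambda+3)\ell}:x\cdot e\ge n/2\}.
\]
We claim that there is $\ell_0$ such that, for $\ell\ge\ell_0$ and $n\ge C\ell$,
\begin{equation}\label{nec2}
\sum_{\Sigma(\ell,e)\cap\LL}\eta\gtrsim\ell^5n^{d-5}.
\end{equation}

To see this, let $\Sigma_0:=\{x\in B_{n+(\Lambda+1)\ell}:x\cdot e\ge2n/3\}$, and put
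\[
V':=V_{\Sigma_0,\ell},\qquad\kappa':=\kappa+2\sigma^{-2}\ell^{-4}\ind_{\Sigma(\ell,e)\cap\LL}.
\]
For large $\ell$, we have $\kappa'\le\eps_0$, and the pair $(\kappa',V+V')$ satisfies \eqref{dom}. A bounded number of rotations of $\Sigma_0$ cover $B_{n+(\Lambda+1)\ell}\setminus B_{3n/4}$, and $V\ge\ell^{-4}$ on $B_{3n/4}$. So Lemma \ref{lem:cont}(ii)--(iii) and rotation invariance give
\[
\cC(V+V')-\cC(V)\gtrsim F(n+\ell)-F(n)\gtrsim\ell n^{d-5}.
\]
Using \eqref{concave} with $P\eta\le2\eta$, then Lemma \ref{lem:low} and \eqref{nec1}, we obtain
\[
8\ell^{-4}\sum_{\Sigma(\ell,e)\cap\LL}\eta\ge\cB(\kappa')-\cB(\kappa)\ge\cC(V+V')-\cC(V)-Cn^{d-5}\ge(c\ell-C)n^{d-5}.
\]
This proves \eqref{nec2}.

\medskip
\noindent\textbf{The jumps.} For large $y\in\LL$, take $e=y/|y|$ and $\ell=|y|/(4\Lambda+12)$. If $x\in\Sigma(\ell,e)$ and $n\ge3|y|$, then
\[
|x-y|^2\le(n+|y|/4)^2-n|y|+|y|^2\le n^2.
\]
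Thus $\Sigma(\ell,e)\subset B_n+y$. By \eqref{nec1} and \eqref{nec2},
\[
n^{d-5}\gtrsim\sum_{B_n\cap\LL}P\eta=\sum_y\theta(y)\sum_{(B_n+y)\cap\LL}\eta\gtrsim n^{d-5}\sum_{C\le|y|\le cn}\theta(y)|y|^5.
\]
Letting $n\to\infty$ gives $\E[|X|^5]<\infty$.

\medskip
\noindent\textbf{The offspring law.} For a large integer $k\le cn^2$, take $\ell=\sqrt k$ and any $e$. Let $x\in\Sigma(\ell,e)\cap\LL$. The ball $B_n$ contains a ball of radius $\ell$ whose centre is within $(\Lambda+4)\ell$ of $x$. So $\PP_x(S_{k+1}\in B_n)\gtrsim1$ by the central limit theorem.

By Kolmogorov's estimate \cite{KNS}, the tree reaches generation $k$ with probability $\sim2/(\sigma^2k)$. Looking at the first particle of that generation, we get $a(x)\ge c_1/k$ for some $c_1>0$. By \eqref{omega},
\[
\omega_k(c_1/k)\longrightarrow c_1^2/2-e^{-c_1}+1-c_1>0.
\]
Hence \eqref{nec1} and \eqref{nec2} give
\[
n^{d-5}\gtrsim\sum_k\mu(k)\sum\eta\,\omega_k(a)\gtrsim n^{d-5}\sum_{C\le k\le cn^2}\mu(k)k^{5/2}.
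\]
Letting $n\to\infty$ gives $\E[\xi^{5/2}]<\infty$. \qed

\section{Regularity of the dual functions: Proof of Propositions \ref{prop:cont} and \ref{prop:disc}}\label{sec:reg}

\subsection{Proof of Proposition \ref{prop:cont}}

By scaling we may take $\lambda=1$. Then $0<u\le1$. Put $v:=\log\eta$ and $f:=|\nabla v|^2$. Harnack's inequality and the interior gradient estimate for $\Delta\eta=2u\eta$ give $f\lesssim1$. In particular $\eta(x)\asymp\eta(x')$ when $|x-x'|\le2$.

If $B(x,1)\subset K$, then $\Delta\eta\gtrsim\eta(x)$ on this ball by \eqref{ulow}. So the mean of $\eta$ over $B(x,1)$ is at least $(1+c)\eta(x)$. Integrating over $x\in A$ gives $\int_{A^1}\eta\ge(1+c)\int_A\eta$ whenever $A^1\subset K$. Point (iii) follows by iteration, since $\int_K\eta\le I$.

Let $W:=\ind_{K^1}$. Then $V\le W$ and $|\nabla V|\le W$ almost everywhere. For $x\in K^1$ we have $\eta(x)\lesssim\int_{B(x,2)}V\eta$, so
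\begin{equation}\label{WI}
\int W\eta\lesssim I.
\end{equation}
Let $\cA:=-\Delta+2u$, so that $\cA\eta=0$ and $\cA u=u^2+V$. Let $w>0$ be the solution of $\cA w=W$ that vanishes at infinity. It lies in $W^{2,p}_{\rm loc}$ for all $p<\infty$, and it obeys the same decay bounds \eqref{decay} as $u$.

\begin{lemma}\label{lem:w}
We have $|\nabla u|\le w$ and $u^{3/2}\lesssim w$.
\end{lemma}

\begin{proof}
For a unit vector $e$, we have $|\cA\partial_eu|=|\partial_eV|\le W$. The maximum principle gives the first bound.

We prove the second at an arbitrary point, which we take as the origin. Let $R^2:=12d/u(0)\ge1$ and
\[
Z(y):=u(y)+\tfrac12y\cdot\nabla u(y)-3Rw(y).
\]
On $B_R$ we have $Z\le u$ by the first bound, and
\[
\cA Z=2V+\tfrac12y\cdot\nabla V-3RW\le0.
\]
Thus $\Delta Z\ge2uZ\ge Z^2$ where $Z>0$. By \eqref{KO}, $Z(0)\le u(0)/2$. That is, $w(0)\ge u(0)/(6R)$.
\end{proof}

Fix $h>0$ and put
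\[
z:=\frac{hw}{u+hw},\qquad\chi(t):=\frac{h^2t}{1+h^2t}.
\]
By Lemma \ref{lem:w},
\begin{equation}\label{zchi}
\chi(u)\lesssim z^2,\qquad u(1-z)^2\lesssim h^{-2}\chi(u),\qquad h(1-z)|\nabla u|\le uz.
\end{equation}

\begin{lemma}\label{lem:hardy}
We have $\int\eta\,(u^2z^2+u|\nabla z|^2)\lesssim hI$ and $\int\eta|\nabla u|^2\le I$.
\end{lemma}

\begin{proof}
Suppose that $|Y|+|x||\nabla Y|=O(|x|^{2-d})$. Green's formula and \eqref{decay} give
\begin{equation}\label{green}
\int_{B_R}\eta\,\cA Y=-\int_{\partial B_R}\partial_rY+o(1)\qquad(R\to\infty).
\end{equation}
For $Y=u^2$ the right-hand side tends to zero, and $\cA Y=2uV-2|\nabla u|^2$. This gives the second bound.

Now take $Y=hw-uz\ge0$. Its spherical mean is nonnegative and tends to zero, so it has a nonpositive derivative at arbitrarily large radii. Along these radii, \eqref{green} gives
\[
\int_{B_R}\eta\,\cA(uz)\le h\int\eta W+o(1).
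\]
The function $uz=u\cdot hw/(u+hw)$ is concave and homogeneous of degree one in $(u,hw)$. The chain rule gives
\[
\cA(uz)=z^2(u^2+V)+(1-z)^2hW+2(u+hw)|\nabla z|^2.
\]
All terms are nonnegative, and we conclude with \eqref{WI}.
\end{proof}

\begin{lemma}\label{lem:boch}
We have
\[
\int\eta\,\chi(f)\big(f^2+|D^2v|^2\big)\lesssim\int\eta u^2\chi(u)\lesssim\min(hI,J).
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{zchi}, Lemma \ref{lem:hardy} and $\chi\le1$.

For the first, note that $\Delta v+f=2u$, so Bochner's identity reads
\[
\tfrac12\Delta f=|D^2v|^2+2\nabla v\cdot\nabla u-\nabla v\cdot\nabla f.
\]
Multiply by $\eta\chi(f)$ and integrate by parts; there are no boundary terms, by \eqref{decay}. With $\bar\chi(t):=\int_0^t\chi$, we get
\begin{multline*}
\int\eta\chi(f)|D^2v|^2+\frac12\int\eta\chi'(f)|\nabla f|^2=\frac12\int\nabla\eta\cdot\nabla\big(\bar\chi(f)\big)-2\int\chi(f)\nabla\eta\cdot\nabla u\\
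=-\int\eta u\bar\chi(f)+4\int\eta u^2\chi(f)+2\int\eta u\chi'(f)\nabla v\cdot\nabla f.
\end{multline*}
Now $2u\nabla v\cdot\nabla f\le\frac12|\nabla f|^2+2u^2f$ and $f\chi'(f)\le\chi(f)$. Hence
\[
\int\eta\chi(f)|D^2v|^2\le6\int\eta u^2\chi(f).
\]
Since $f^2\le8u^2+2d|D^2v|^2$, the left-hand side in the lemma is $\lesssim\int\eta u^2\chi(f)$. For $0<\delta<1$, separating the cases $u\le\delta f$ and $u>\delta f$ shows that
\[
u^2\chi(f)\le\delta^2f^2\chi(f)+\delta^{-1}u^2\chi(u).
\]
Take $\delta$ small and absorb the first term, whose integral is finite.
\end{proof}

\noindent\textbf{Proof of (i).} Take $h=1$. As $u$ and $f$ are bounded, Lemmas \ref{lem:hardy} and \ref{lem:boch} give
\[
\int\eta\big(u^3+f^3+f|D^2v|^2+|\nabla u|^2\big)\lesssim I.
\]
We have
\begin{equation}\label{lapphi}
\Delta\phi=\phi\,(u-f/4).
\end{equation}
Differentiating and using Plancherel's identity, we get $\|D^3\phi\|_{L^2}^2=\|\nabla\Delta\phi\|_{L^2}^2\lesssim I$. By the chain rule, $\int\eta|D^3v|^2\lesssim I$. Finally,
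\[
\int\eta|D^2v|^3=-\sum_{i,j}\int\partial_iv\;\partial_j\big(\eta|D^2v|\,\partial_{ij}v\big)\lesssim\int\eta\big(f|D^2v|^2+|D^3v|^2\big)\lesssim I.
\]
Thus $\cD(\eta)\lesssim I$.

\medskip
\noindent\textbf{Proof of (ii).} The first term is bounded by Lemma \ref{lem:boch}. For the second, Plancherel's identity allows us to replace $D^2\phi$ by $\Delta\phi$. Letting $h\to\infty$ in Lemma \ref{lem:boch} gives $\int\eta f^2\lesssim J$. So $\|\Delta\phi\|_{L^2}^2\lesssim J$ by \eqref{lapphi}, which is one of the two required bounds.

For the other, write $\Delta\phi=F_0+F_1$, where
\[
F_0:=\phi\big[uz(2-z)-\tfrac14f\chi(f)\big],\qquad F_1:=\phi\big[u(1-z)^2-\tfrac14h^{-2}\chi(f)\big].
\]
Clearly $F_0^2\lesssim\eta\,[u^2z^2+f^2\chi(f)]$. Differentiating $F_1$ and using \eqref{zchi}, we find
\[
\frac{h^2|\nabla F_1|^2}{\eta}\lesssim h^{-2}f\big(\chi(u)^2+\chi(f)^2\big)+u^2z^2+u|\nabla z|^2+h^{-2}\chi'(f)^2f|D^2v|^2.
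\]
Since $h^{-2}\chi(t)\le t$, the first term is $\lesssim u^2\chi(u)+f^2\chi(f)$. Also $h^{-2}f\chi'(f)^2\le\chi(f)$. By Lemmas \ref{lem:hardy} and \ref{lem:boch}, for $|y|\le h$,
\[
\|\Delta\phi(\cdot+y)-\Delta\phi\|_{L^2}^2\lesssim\|F_0\|_{L^2}^2+h^2\|\nabla F_1\|_{L^2}^2\lesssim hI.
\]
This completes the proof of Proposition \ref{prop:cont}. \qed

\subsection{Proof of Proposition \ref{prop:disc}}

In this subsection $\nabla_iF:=F(\cdot+e_i)-F$, and
\[
\|F\|_r^r:=\sum\eta|F|^r,\qquad\cE(F):=\sum_{x,y}\theta(y)\eta(x)\big(F(x+y)-F(x)\big)^2.
\]
By the symmetry of $\theta$, the weight $\eta(x)$ in $\cE$ may be replaced by $\eta(x+y)$. By \eqref{harn}, translation by $e_i$ changes $\|F\|_r$ by a bounded factor. Irreducibility and $P\eta\le2\eta$ give
\begin{equation}\label{Ebounds}
\|\nabla F\|_2^2\lesssim\cE(F)\lesssim\|F\|_2^2.
\end{equation}

Put $\gamma_i:=\nabla_i\eta/\eta$ and $b_{ij}:=\nabla_i\nabla_j\eta/\eta$. These functions are bounded, and $1+\gamma_i\asymp1$. The operator $\nabla_i\nabla_jG$ is a bounded Fourier multiplier, and $1-\eta=G(U\eta)$ with $U\in\ell^2$. Hence $b\in\ell^2$. The discrete Sobolev inequality then gives $\gamma\in\ell^{2d/(d-2)}\subset\ell^4$. So all the sums below converge absolutely.

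\begin{lemma}\label{lem:d1}
We have $\|\gamma\|_6^6+\|b\|_3^3+\|\nabla b\|_2^2+\|U\|_3^3\lesssim\cE(U)$.
\end{lemma}

\begin{proof}
Let $\Theta:=\|\nabla b\|_2^2$.

\emph{Step 1.} The value of $\eta\gamma_i^5=(\nabla_i\eta)^5/\eta^4$ at $x+e_i$ equals that of $\eta(\gamma_i+b_{ii})^5(1+\gamma_i)^{-4}$ at $x$. Since $\sum\nabla_i(\eta\gamma_i^5)=0$,
\[
\sum\eta\gamma_i^5\big[1-(1+\gamma_i)^{-4}\big]=\sum\eta\,\frac{(\gamma_i+b_{ii})^5-\gamma_i^5}{(1+\gamma_i)^4}.
\]
The left-hand side is $\gtrsim\|\gamma_i\|_6^6$, and the right-hand side is $\lesssim\|\gamma\|_6^4\|b\|_3+\|b\|_3^3$. Thus $\|\gamma\|_6^6\lesssim\|b\|_3^3$. Summation by parts and H\"older's inequality give
\[
\|b_{ij}\|_3^3=\sum(\nabla_i\nabla_j\eta)\,b_{ij}|b_{ij}|\lesssim\|\gamma\|_6\|b\|_3\|\nabla b\|_2.
\]
Together, these two bounds yield
\begin{equation}\label{GN}
\|\gamma\|_6^6+\|b\|_3^3\lesssim\Theta.
\end{equation}

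\emph{Step 2.} Expanding the square in $\cE$ with the weight $\eta(x+y)$, and using $\cL\eta=U\eta$, we get
\[
\cE(b_{ij})=\sum\eta Ub_{ij}^2-2\sum b_{ij}\,\cL(\eta b_{ij}).
\]
Now $\cL(\eta b_{ij})=\nabla_i\nabla_j(U\eta)$ and $|\nabla_j(U\eta)|\lesssim\eta(|\nabla U|+U|\gamma|)$. After one summation by parts, \eqref{Ebounds} gives
\[
\Theta\lesssim\|U\|_3\|b\|_3^2+\Theta^{1/2}\big(\cE(U)^{1/2}+\|U\|_3\|\gamma\|_6\big).
\]
By \eqref{GN} and Young's inequality,
\begin{equation}\label{theta}
\Theta\lesssim\|U\|_3^3+\cE(U).
\end{equation}

\emph{Step 3.} Write $\delta F(x):=F(x+X)-F(x)$ and $\phi=\sqrt\eta$. By symmetry and the Cauchy--Schwarz inequality,
\[
\|U\|_3^3=\sum U^2\cL\eta=-\frac12\sum\E\big[\delta(U^2)\,\delta(\phi^2)\big]\lesssim\cE(U)^{1/2}\Big(\sum\E\big[U^2(\delta\phi)^2\big]\Big)^{1/2}.
\]
We have $U\delta\phi=\delta(U\phi)-\phi(\cdot+X)\,\delta U$. Since $X$ has finite variance,
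\[
\sum\E\big[(\delta(U\phi))^2\big]\lesssim\sum|\nabla(U\phi)|^2\lesssim\cE(U)+\|U\|_3^2\|\gamma\|_6^2.
\]
Let $\Theta':=\Theta+\|U\|_3^3$. By \eqref{GN}, $\|U\|_3^2\|\gamma\|_6^2\lesssim\Theta'$. With \eqref{theta}, we obtain $\Theta'\lesssim\cE(U)+\cE(U)^{1/2}\Theta'^{1/2}$. Hence $\Theta'\lesssim\cE(U)$, and the lemma follows from \eqref{GN}.
\end{proof}

\begin{lemma}\label{lem:d2}
If $\eps$ is small enough, then $\cE(U)\lesssim\sqrt\eps\sum\kappa\eta$.
\end{lemma}

\begin{proof}
The function $\psi'$ is Lipschitz, so $U=\psi'(p)+O(\kappa+a^2)$ by \eqref{Ua}. By \eqref{Ebounds},
\[
\cE(U)\lesssim\cE(p)+\sum\eta(\kappa^2+a^4).
\]
Using $\sum\eta P(p^2)=\sum p^2P\eta$ and then \eqref{Ua}, we compute
\begin{align*}
\cE(p)&=\sum\eta\big[(1+U)p^2-a^2+(a-p)^2\big]\\
&=\sum\eta\big[a\big(a\psi'(a)-2\psi(a)\big)+O(\sqrt\eps\,\kappa+a^4)\big].
\end{align*}
As $\psi'$ is concave and $\psi'(0)=0$, we have $a\psi'(a)\le2\psi(a)$. Moreover $a^4\lesssim\sqrt\eps\,U^3$. Therefore
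\[
\cE(U)\lesssim\sqrt\eps\Big(\sum\kappa\eta+\|U\|_3^3\Big).
\]
For small $\eps$, the last term is absorbed thanks to Lemma \ref{lem:d1}.
\end{proof}

It remains to pass to $\tilde\eta$. In lattice coordinates, $\mathsf k$ is a tensor product of one-dimensional B-splines. Its derivative along $e_i$ is the finite difference, in that direction, of a spline with one convolution factor fewer in the $i$th coordinate. Summation by parts and \eqref{harn} give, for $1\le j\le3$,
\[
\frac{|D^j\tilde\eta(x)|}{\tilde\eta(x)}\lesssim\max_{z\in\LL,\ |z-x|\le C}\frac{|\nabla^j\eta(z)|}{\eta(z)},
\]
and $\tilde\eta(x)\asymp\eta(z)$ for all such $z$. In particular $\tilde\eta$ is admissible and $|\nabla\tilde\eta|\lesssim\tilde\eta$. Since $|\nabla^3\eta|\lesssim\eta(|\nabla b|+|\gamma||b|)$, we get
\[
\cD(\tilde\eta)\lesssim\|\gamma\|_6^6+\|b\|_3^3+\|\nabla b\|_2^2.
\]
Proposition \ref{prop:disc} now follows from Lemmas \ref{lem:d1} and \ref{lem:d2}. \qed

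\end{document}
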